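\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cM}{\mathcal M}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dto}{\dashrightarrow}
\renewcommand{\phi}{\varphi}

\title[Optimal sampling for the symmetry algebra]
{Computing the continuous symmetries of a variety\\ from the optimal number of points}
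\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetry Lie algebra of an irreducible variety $X\subseteq\CC^n$ is cut out by tangency conditions at finitely many points. The Monte Carlo algorithm of Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a samples $n^2$ points. We prove that $nk+2$ general points suffice when $X$ has dimension $k$ and codimension at least three, and we determine the exact worst case for all $n$ and $k$. For parametrized varieties we obtain an algorithm with this number of points. It is deterministic in the arithmetic model, and its Monte Carlo implementation has polynomial bit complexity even for inputs of exponential degree. Finally, we show that derandomizing the computation in the bit model is equivalent to derandomizing identity testing, and we determine when one-sided error is possible.
\end{abstract}

\maketitle

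\section{Introduction}

Many varieties are known only through a parametrization: they are given as $X=\overline{\im\phi}$ for a rational map $\phi=(f_1,\ldots,f_n)\colon\CC^m\dto\CC^n$, and their equations are out of reach. The \emph{symmetry Lie algebra} $\g_X\subseteq\gl_n$ of $X$ is the Lie algebra of the group
\[
G_X=\{g\in\GL_n\mid gX=X\}.
\]
If $\phi$ has rational coefficients, then $\g_X$ is spanned by $\g_{X,\QQ}=\g_X\cap\gl_n(\QQ)$.

Kayal \cite{Kay12} gave a randomized algorithm for the analogous Lie algebra of a single polynomial. Cahill, Mixon and Parshall \cite{CMP20} estimate the symmetry Lie algebra of a real manifold from sampled points and tangent spaces. For parametrized varieties, the main theorem of Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a \cite[Theorem~1.1]{BDGMM26} provides a polynomial-time Monte Carlo algorithm for $\g_{X,\QQ}$. It rests on their tangency criterion \cite[Theorem~2.2]{BDGMM26}: for every dense subset $X'\subseteq X$,
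\begin{equation}\label{eq:criterion}
\g_X=\{A\in\gl_n\mid Aq\in T_qX\text{ for all }q\in X'\}.
\end{equation}
The algorithm imposes these conditions at $n^2$ random points. It can err in both directions, and its deterministic variant in \cite{BDGMM26} has no polynomial time bound.

In this paper we strengthen that theorem. We find the number of points that are really needed, and we identify exactly what the randomness is needed for. Put
\[
\sigma(n,k)=\begin{cases} nk+2 & \text{if } n-k\ge 3,\\ n(k+1) & \text{if } n-k\le 2.\end{cases}
\]

\subsection*{Computing the symmetry Lie algebra}
As in \cite{BDGMM26}, the input is given either in the \emph{standard encoding}, which lists the terms of the numerator and denominator of each $f_i$, or in the \emph{circuit encoding}, by algebraic circuits with inversion gates. We assume that $m$ and $n$ are at most the bit length $\tau$ of the input.

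\begin{thm}\label{thm:main}
On input $\phi\in\QQ(x_1,\ldots,x_m)^n$ in either encoding, Algorithm~\ref{alg} evaluates $\phi$ and its Jacobian at $\sigma(n,\dim X)$ points and returns the reduced echelon basis of $\g_{X,\QQ}$.
\begin{enumerate}
\item The algorithm is deterministic, and it uses $\tau^{O(1)}$ arithmetic operations and zero tests in $\QQ$.
\item For every $\epsilon>0$ it has a Monte Carlo implementation with error probability at most $\epsilon$ and bit complexity polynomial in $\tau$ and $\log(1/\epsilon)$. In the standard encoding the exponents may be given in binary, and the basis is written out in binary. In the circuit encoding the entries of the basis are returned as circuits.
\end{enumerate}
\end{thm}

The algorithm of \cite{BDGMM26} evaluates $\phi$ exactly at integer points. With binary exponents or circuits these values can have exponentially many digits, so for such inputs its time bound is a count of arithmetic operations. Part (1) shows that no randomness is needed in that model, and part (2) gives a bound on bit operations. For circuits, binary output in polynomial time is impossible (Remark~\ref{re:output}).

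\subsection*{The number of sample points}
Let $X\subseteq\CC^n$ be any irreducible variety. For smooth points $q_1,\ldots,q_s$ of $X$ put
\[
L(q_1,\ldots,q_s)=\{A\in\gl_n\mid Aq_i\in T_{q_i}X\text{ for }i=1,\ldots,s\}\supseteq\g_X,
\]
and let $s(X)$ be the least $s$ for which equality holds for general points. The parameter count $s(X)\ge(n^2-\dim\g_X)/(n-\dim X)$ appears in \cite[Section~3]{CMP20}, with the exact value for linear spaces and certain quadrics. We know of no earlier general upper bound better than the count of unknowns used in \cite{BDGMM26}. The core of Theorem~\ref{thm:main} is the following result.

\begin{thm}\label{thm:points}
Let $1\le k\le n-1$. Every irreducible variety $X\subseteq\CC^n$ of dimension $k$ satisfies $s(X)\le\sigma(n,k)$. Conversely, there is such a variety, parametrized by polynomials with integer coefficients, for which $L(q_1,\ldots,q_s)\ne\g_X$ whenever $s<\sigma(n,k)$, however the points are chosen.
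\end{thm}

Thus in bounded dimension the number of points drops from quadratic to linear in $n$. For a curve in $\CC^n$ with $n\ge4$, it is enough to use $n+2$ points. The lower bound applies to the tangency equations, and not to arbitrary algorithms.

The bound $n(k+1)$ is elementary, and the work lies in reaching $nk+2$. We show that if more points were needed, then there would be a very large space of matrices that move each point of $X$ in only one normal direction. Such a space gives two linear systems on $X$ whose products are linear forms. We bound their dimensions by the argument behind Eisenbud's theorem on $1$-generic matrices \cite{Eis88}. We treat the extremal case with a lemma of Bachoc, Serra and Z\'emor \cite{BSZ17}.

\subsection*{Derandomization and one-sided error}
Let DIM be the problem of deciding, given $\phi$ and an integer $j$, whether $\dim\g_X\ge j$. It is asked in \cite[Remark~3.4]{BDGMM26} whether DIM lies in RP or in coRP. We compare it with two standard problems in coRP. The problem SDIT asks whether a square matrix of affine-linear forms over $\QQ$ has determinant zero. The problem PIT asks whether a division-free circuit over $\ZZ$ computes the zero polynomial.

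\begin{thm}\label{thm:derand}
For the standard encoding with unary exponents let $\Pi=\mathrm{SDIT}$. For the circuit encoding, with output as circuits, let $\Pi=\mathrm{PIT}$. In both cases the following hold.
\begin{enumerate}
\item Computing a basis of $\g_{X,\QQ}$, deciding $\mathrm{DIM}$, and deciding $\Pi$ are equivalent under deterministic polynomial-time Turing reductions.
\item The following are equivalent: $\mathrm{DIM}\in\mathrm{RP}$; $\mathrm{DIM}\in\mathrm{coRP}$; a basis of $\g_{X,\QQ}$ can be computed in Las Vegas polynomial time; $\Pi\in\mathrm{ZPP}$.
\end{enumerate}
In the first case, both statements remain true if $\phi$ is restricted to polynomial maps of degree at most two.
\end{thm}

We do not obtain a deterministic polynomial-time algorithm in the bit model. By Theorem~\ref{thm:derand} and \cite{KI04}, such an algorithm would imply circuit lower bounds. For the Lie algebra of a single polynomial given as a black box, the equivalence with identity testing was observed by Grochow \cite{Gro11}; see also \cite[Section~7.3]{KS19}. Here the obstruction is already present for explicitly listed quadrics, and it affects both kinds of one-sided error.

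\subsection*{Organization of this paper}
Section~\ref{sec:general} studies how many conditions each new point imposes. Section~\ref{sec:ext} bounds the spaces of matrices with one normal direction. We prove Theorem~\ref{thm:points} in Section~\ref{sec:optimal}, Theorem~\ref{thm:main} in Section~\ref{sec:alg}, and Theorem~\ref{thm:derand} in Section~\ref{sec:derand}.

\section{The conditions imposed by general points}\label{sec:general}

In Sections~\ref{sec:general}--\ref{sec:optimal}, $X$ is an irreducible subvariety of $V=\CC^n$ of dimension $k\ge1$ and codimension $c=n-k\ge1$. We write $T_q$ for $T_qX$, a linear subspace of $V$.

Let $d_s$ be the least dimension of a space $L(q_1,\ldots,q_s)$, so that $d_0=n^2$. By semicontinuity, this dimension is attained on a dense open subset of $X^s$. Put $\delta_s=d_{s-1}-d_s$. For general points we then have
\begin{equation}\label{eq:delta}
\dim\bigl(T_{q_s}+L(q_1,\ldots,q_{s-1})\,q_s\bigr)=k+\delta_s.
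\end{equation}
Omitting $q_1$ can only enlarge the space on the left, so $\delta_1\ge\delta_2\ge\cdots$. By \eqref{eq:criterion}, $\delta_s=0$ holds if and only if $L(q_1,\ldots,q_{s-1})=\g_X$ for general points. Hence $s(X)$ is the number of nonzero $\delta_s$.

\begin{lm}\label{lm:span}
Suppose that $X$ spans $V$, and let $W$ be the span of the tangent spaces at the smooth points of $X$.
\begin{enumerate}
\item Either $W=V$, or $W=\ker\ell$ for a linear form $\ell$ with $X\subseteq\{\ell=1\}$.
\item We have $d_n=nk$ and $\delta_{n+1}\ge c-1$. In particular, $s(X)\le n(k+1)$.
\end{enumerate}
\end{lm}

\begin{proof}
A linear form that vanishes on $W$ is constant on $X$. It is determined by this constant, because $X$ spans $V$. This proves (1).

General points $q_1,\ldots,q_n$ form a basis of $V$. Hence $A\mapsto(Aq_i)_i$ identifies $L(q_1,\ldots,q_n)$ with $\bigoplus_iT_{q_i}$, and $d_n=nk$. It follows that at most $nk$ of the numbers $\delta_{n+1},\delta_{n+2},\ldots$ are nonzero.

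As long as a sum of tangent spaces is smaller than $W$, a further general tangent space enlarges it. So $\sum_{i\le n}T_{q_i}=W$. All coordinates of a general $q\in X$ in the basis $q_1,\ldots,q_n$ are nonzero, and therefore $L(q_1,\ldots,q_n)q=W$. Now \eqref{eq:delta} gives $\delta_{n+1}=\dim W-k\ge c-1$.
\end{proof}

An \emph{extension of the tangent spaces} of $X$ is a rational map $F\colon X\dto\Gr(k+1,V)$, $q\mapsto F_q$, such that $T_q\subset F_q$ for general $q$. To it we attach the vector space
\[
M_F=\{A\in\gl_n\mid Aq\in F_q\text{ for general }q\in X\}.
\]
The next lemma is modelled on the classical treatment of secant varieties whose dimensions grow by one; compare \cite{Adl87}.

\begin{lm}\label{lm:tail}
Let $s=s(X)\ge2$ and suppose that $\delta_{s-1}=1$. Then there is an extension $F$ of the tangent spaces with $\dim M_F=s+\dim\g_X$.
\end{lm}

\begin{proof}
We have $\delta_{s-1}=\delta_s=1$. By \eqref{eq:delta}, the formula
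\[
F(q_1,\ldots,q_{s-2};q)=T_q+L(q_1,\ldots,q_{s-2})\,q
\]
defines a rational map to $\Gr(k+1,V)$, symmetric in the $q_i$. For general $q_1,\ldots,q_{s-1},q$, the space $T_q+L(q_1,\ldots,q_{s-1})q$ also has dimension $k+1$. For every $j$ it is contained in $F(q_1,\ldots,\widehat{q_j},\ldots,q_{s-1};q)$, and hence equal to it. So $F$ does not change when one $q_i$ is replaced by another general point. Thus $F$ depends only on $q$, and it is an extension of the tangent spaces. By construction, $M_F$ contains $L(q_1,\ldots,q_{s-2})$ for general points.

For general $q_1,\ldots,q_{s-1}$, consider the evaluation map
\[
M_F\longrightarrow\bigoplus_{j=1}^{s-1}F_{q_j}/T_{q_j}.
\]
The subspace $L(q_1,\ldots,\widehat{q_j},\ldots,q_{s-1})$ of $M_F$ maps onto the $j$-th summand, so the map is surjective. Its kernel is $L(q_1,\ldots,q_{s-1})$, which has dimension $\dim\g_X+1$.
\end{proof}

\section{Extensions of the tangent spaces}\label{sec:ext}

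In this section we bound $\dim M_F$. We assume throughout that $X$ spans $V$. Then $V^*$ is identified with an $n$-dimensional subspace $S$ of the function field $K=\CC(X)$.

For subspaces $B,R\subset K$, we write $BR$ for the span of all products of an element of $B$ and an element of $R$. We use the following facts from \cite[Theorem~2 and Lemma~4]{BSZ17}.

\begin{prop}\label{prop:products}
Let $B,R$ be nonzero finite-dimensional subspaces of $K$.
\begin{enumerate}
\item We have $\dim BR\ge\dim B+\dim R-1$.
\item If $t\in K\setminus\CC$ and $\dim(R+tR)=\dim R+1$, then $R=g\langle1,t,\ldots,t^{\dim R-1}\rangle$ for some $g\in K$.
\end{enumerate}
\end{prop}

For general $q\in X$, let $B(-q)$ be the hyperplane of functions in $B$ that vanish at $q$. Suppose that $BR\subseteq S$ and $\dim B,\dim R\ge2$. An element of $B(-q)R(-q)$ is a linear form whose restriction to $X$ vanishes to order at least two at $q$. So it annihilates both $q$ and $T_q$. With Proposition~\ref{prop:products}(1), this gives
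\begin{equation}\label{eq:conormal}
B(-q)R(-q)\subseteq(\CC q+T_q)^\perp,\qquad \dim B(-q)R(-q)\ge\dim B+\dim R-3.
\end{equation}
This is the rank-one case of the codimension estimate for $1$-generic matrices in \cite{Eis88}.

We first examine a case of equality. Call $X$ a \emph{rational normal chart} if it lies in an affine hyperplane $\{\ell=1\}$ and $S=g\langle1,t,\ldots,t^{n-1}\rangle$ for some $g,t\in K$. Such an $X$ is the complement of a hyperplane section in a rational normal curve.

\begin{lm}\label{lm:extremal}
Let $c\ge3$ and $X\subseteq\{\ell=1\}$. Suppose that $BR\subseteq S$, where $\dim B=3$ and $\dim R=c-1$. Then $\g_X\neq0$ or $X$ is a rational normal chart.
\end{lm}

\begin{proof}
Put $r=c-1\ge2$. The cone $\widehat X=\overline{\CC X}$ has dimension $k+1$, and $X=\widehat X\cap\{\ell=1\}$. Since $T_q\subseteq\ker\ell$, the space $(\CC q+T_q)^\perp$ has dimension $r$. So \eqref{eq:conormal} gives, for general $q$,
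\begin{equation}\label{eq:equal}
B(-q)R(-q)=(\CC q+T_q)^\perp,\qquad\dim B(-q)R(-q)=r.
\end{equation}

\smallskip\noindent\emph{Case 1: $BR\ne S$.}
Choose $v\ne0$ in $V$ annihilated by $BR$. By \eqref{eq:equal}, $v\in\CC q+T_q$ for general $q$. The linear map $A\colon y\mapsto\ell(y)v-\ell(v)y$ is nonzero, and $Aq\in(\CC q+T_q)\cap\ker\ell=T_q$. Hence $A\in\g_X$.

\smallskip\noindent\emph{Case 2: $BR=S$ and $k=1$.}
Here $n=r+2$. The functions in $R$ that vanish at $r-2$ general points form a pencil $g\langle1,t\rangle$. The functions in $S$ that vanish at these points form a space of dimension $4$, which contains $g(B+tB)$. By Proposition~\ref{prop:products}, $B=\beta\langle1,t,t^2\rangle$ for some $\beta$. With $R_1=R+tR$ we get $S=\beta(R_1+tR_1)$, and
\[
n=\dim(R_1+tR_1)\ge\dim R_1+1\ge r+2=n.
\]
So Proposition~\ref{prop:products}(2) applies to $R_1$, and $X$ is a rational normal chart.

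\smallskip\noindent\emph{Case 3: $BR=S$, $k\ge2$ and $r=2$.}
Here $n=k+3\ge5$ and $n=\dim BR\le6$. Choose bases $(\beta_i)$ of $B$ and $(\rho_j)$ of $R$. The surjection $B\otimes R\to V^*$ embeds $V$ in $\CC^{3\times2}$, and sends a general $q\in X$ to the matrix $(\beta_i(q)\rho_j(q))$. So $\widehat X$ lies in the variety $\Sigma$ of matrices of rank at most one. The conormal space of $\Sigma$ at $q$ is $B(-q)\otimes R(-q)$. By \eqref{eq:equal}, $T_q\Sigma\cap V$ has dimension $k+1$. Hence $\widehat X$ is an irreducible component of $\Sigma\cap V$.

The group $\{g\otimes h\mid g\in\GL_3,\ h\in\GL_2\}$ has dimension $12$ and preserves $\Sigma$. It acts on the variety of pairs consisting of an $n$-dimensional subspace of $\CC^{3\times2}$ and a linear form on that subspace. This variety has dimension $n(6-n)+n\le10$. So the identity component $H$ of the stabilizer of $(V,\ell)$ has positive dimension. It preserves each component of $\Sigma\cap V$, and therefore it preserves $X$.

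Suppose that $g\otimes h\in H$ acts trivially on $V$. Then the vectors $(\beta_i(q))_i$ are eigenvectors of $g$. They lie in one eigenspace, since $X$ is irreducible, and they span $\CC^3$. So $g$ is scalar, and likewise $h$. Thus $H$ acts faithfully on $V$, and $\g_X\ne0$.

\smallskip\noindent\emph{Case 4: $BR=S$, $k\ge2$ and $r\ge3$.}
For general $q$ write $B(-q)=\beta_q\langle1,t_q\rangle$. By \eqref{eq:equal} and Proposition~\ref{prop:products}(2),
\begin{equation}\label{eq:prog}
R(-q)=g_q\langle1,t_q,\ldots,t_q^{r-2}\rangle
\end{equation}
for some $g_q$. Take two general points $q,q'$. Then $B=B(-q)+B(-q')$ and $R=R(-q)+R(-q')$, and in both sums the summands have a nonzero intersection. So all ratios of elements of $B$, and all ratios of elements of $R$, lie in $\CC(t_q,t_{q'})$. Since $S=BR$ contains $1$ and generates $K$, we get $K=\CC(t_q,t_{q'})$. Hence $k=2$, and $t_q,t_{q'}$ are algebraically independent. The ratio of two nonzero elements of $R(-q)\cap R(-q')$ lies in $\CC(t_q)\cap\CC(t_{q'})=\CC$. As $R(-q)\cap R(-q')$ has dimension $r-2$, we conclude that $r=3$.

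Now take three general points $q_1,q_2,q_3$. Choose bases $(\beta_i)$ of $B$ and $(\rho_i)$ of $R$ such that $\beta_i$ and $\rho_i$ take the value $1$ at $q_i$ and vanish at the other two points. By \eqref{eq:prog} at $q_3$,
\[
\frac{\rho_1}{\rho_2}=\frac{a_{11}\beta_1+a_{12}\beta_2}{a_{21}\beta_1+a_{22}\beta_2}
\]
for some constants $a_{ij}$. Clearing denominators and evaluating at $q_1$ and $q_2$ gives $a_{21}=a_{12}=0$. So $\rho_1/\beta_1$ is a constant multiple of $\rho_2/\beta_2$, and in the same way of $\rho_3/\beta_3$. Therefore $R=hB$ for some $h\in K$, and $S=h\,BB$. Since $k=2$, this shows that $\widehat X$ is the cone over the Veronese surface in $V\cong\operatorname{Sym}^2\CC^3$. The group $\GL_3$ acts on $V$ with finite kernel and preserves $\widehat X$. The stabilizer of $\ell$ has dimension at least $9-6=3$, so $\g_X\ne0$.
\end{proof}

\begin{prop}\label{prop:MF}
Let $c\ge3$, and let $F$ be an extension of the tangent spaces of $X$. Then $\dim M_F\le nk+3$. If equality holds, then $\g_X\ne0$ or $X$ is a rational normal chart.
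\end{prop}

\begin{proof}
Let $\Lambda\subset V$ be a general subspace of codimension $k$. For general $q$, the space $F_q\cap\Lambda$ is a line. Choose a rational map $\rho\colon X\dto\Lambda$ such that $\rho(q)$ spans this line, and let $R\subset K$ be the span of the coordinates of $\rho$.

Every $A\in M_F\cap\Hom(V,\Lambda)$ satisfies $Aq=\beta_A(q)\rho(q)$ for a unique $\beta_A\in K$. The linear map $A\mapsto\beta_A$ is injective, because $X$ spans $V$. Let $B$ be its image. Since $\Hom(V,\Lambda)$ has codimension $nk$ in $\gl_n$, we have
\begin{equation}\label{eq:B}
BR\subseteq S\qquad\text{and}\qquad\dim M_F\le nk+\dim B.
\end{equation}

We next compute $\dim R$, which is the dimension of the span of the vectors $\rho(q)$. Let $I$ be the irreducible variety of pairs $(q,[v])$, where $q$ is a smooth point at which $F$ is defined and $[v]\in\PP F_q$. Let $Z$ be the closure of its image in $\PP V$, and let $\PP W_F$ be the span of $Z$. Then $W_F\supseteq W$, so $\dim W_F\ge n-1\ge k+2$ by Lemma~\ref{lm:span}. Thus $Z$ properly contains a $k$-plane, and $\dim Z>k$.

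By Bertini's theorem \cite[Theorem~3.3.1]{Laz04}, the inequality $\dim Z>k$ implies that both $Z\cap\PP\Lambda$ and the preimage of $\PP\Lambda$ in $I$ are irreducible. The graph of $[\rho]$ contains a nonempty open subset of this preimage. Also, $Z\cap\PP\Lambda$ meets an open subset of $Z$ that is contained in the image of $I$. So the points $[\rho(q)]$ are dense in $Z\cap\PP\Lambda$. A general hyperplane section of an irreducible nondegenerate variety of dimension at least two is irreducible and spans the hyperplane \cite[Proposition~18.10]{Har92}. Applying this $k$ times, we see that $Z\cap\PP\Lambda$ spans $\PP(W_F\cap\Lambda)$. Hence
\[
\dim R=\dim W_F-k\in\{c-1,c\},
\]
and $\dim R=c-1$ is possible only if $W\ne V$.

If $\dim B\le2$, then \eqref{eq:B} finishes the proof. So let $\dim B\ge3$. Suppose first that $q\in T_q$ for general $q$. Then the identity matrix lies in $\g_X$, and $W=V$. So $\dim R=c$, and \eqref{eq:conormal} gives $\dim B+c-3\le c$. Thus $\dim B=3$ and $\g_X\ne0$, as required.

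Otherwise, \eqref{eq:conormal} gives $\dim B+\dim R-3\le c-1$. This forces $\dim B=3$ and $\dim R=c-1$. Then $W\ne V$, so $X$ lies in an affine hyperplane by Lemma~\ref{lm:span}, and Lemma~\ref{lm:extremal} applies.
\end{proof}

\section{The optimal number of sample points}\label{sec:optimal}

We now prove Theorem~\ref{thm:points}, starting with the curves left over from Proposition~\ref{prop:MF}.

\begin{lm}\label{lm:rnc}
A rational normal chart $X\subseteq\CC^n$ satisfies $s(X)\le n+2$.
\end{lm}

\begin{proof}
In suitable coordinates, a general point of $X$ is $q=\gamma(t)/\ell(\gamma(t))$, where $\gamma(t)=(1,t,\ldots,t^{n-1})$. Its tangent space is $\langle\gamma(t),\gamma'(t)\rangle\cap\ker\ell$. Write $A\gamma(t)=(P_0(t),\ldots,P_{n-1}(t))$. Then $Aq\in T_q$ if and only if
\[
\ell(A\gamma(t))=0\quad\text{and}\quad P_{j+1}(t)-2tP_j(t)+t^2P_{j-1}(t)=0\quad(1\le j\le n-2).
\]
These are polynomials of degree at most $n+1$ in $t$. If they vanish at $n+2$ distinct values, then they vanish identically, and $A\in\g_X$.
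\end{proof}

\begin{prop}\label{prop:upper}
We have $s(X)\le\sigma(n,k)$.
\end{prop}

\begin{proof}
Assume first that $X$ spans $V$. For $c\le2$ the claim is part of Lemma~\ref{lm:span}. Let $c\ge3$, and suppose that $s=s(X)\ge nk+3$. In particular, $s\ge n+3$. If $\delta_{s-1}\ge2$, then Lemma~\ref{lm:span} and the monotonicity of the $\delta_i$ give
\[
nk\ge\delta_{n+1}+\cdots+\delta_s\ge(c-1)+2(s-n-2)+1\ge2nk-n-k+2.
\]
This says that $(n-1)(k-1)+1\le0$, which is false. So $\delta_{s-1}=1$, and Lemma~\ref{lm:tail} yields an extension $F$ with $\dim M_F\ge nk+3+\dim\g_X$. By Proposition~\ref{prop:MF}, $\g_X=0$ and $X$ is a rational normal chart. This contradicts Lemma~\ref{lm:rnc}.

Now let $X$ span a subspace $U$ of dimension $n'<n$, and take $s=\sigma(n,k)$ general points of $X$. They span $U$, since $s\ge n$. So every $A\in L(q_1,\ldots,q_s)$ maps $U$ into $U$. If $X=U$, this means that $A\in\g_X$. Otherwise, note that $\sigma(n,k)$ is nondecreasing in $n$, because
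\[
\sigma(k+2,k)=k^2+3k+2=\sigma(k+3,k).
\]
Hence $s\ge\sigma(n',k)$. By the first part, $A|_U$ is tangent to $X$ at every smooth point, so $A\in\g_X$.
\end{proof}

\begin{prop}\label{prop:lower}
For all $1\le k\le n-1$ there is a smooth $k$-dimensional variety $X\subseteq\CC^n$, parametrized by polynomials over $\ZZ$, such that $L(q_1,\ldots,q_s)=\g_X$ implies $s\ge\sigma(n,k)$.
\end{prop}

\begin{proof}
We place $X$ inside a $(k+1)$-dimensional variety $Y$ with many symmetries. If $c=1$, let $Y=\CC^n$, with coordinates $x_1,\ldots,x_k,z$. If $c\ge2$, let
\[
Y=\{(1,x_1,x_1^2,\ldots,x_1^{c-1},x_2,\ldots,x_k,z)\}\subseteq\CC^n.
\]
Let $S_Y\subset\CC[x,z]$ be the span of the $n$ coordinate functions. Let $M$ be the space of vector fields
\[
\lambda_1\partial_{x_1}+\cdots+\lambda_k\partial_{x_k}+\lambda_0\partial_z,\qquad\lambda_0,\ldots,\lambda_k\in S_Y,
\]
where for $c\ge3$ we require that $\lambda_1\in\langle1,x_1\rangle$. These vector fields preserve $S_Y$, so they form a subspace of $\g_Y$. Its dimension is $\sigma(n,k)$.

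Put $D=2c+3$ and $E=c+2$. Let $X\subset Y$ be defined by $z=h(x)$, where $h=\sum_{j=1}^k(x_j^D+x_j^E)$. Since $T_qX$ is a hyperplane in $T_qY$, each point of $X$ imposes at most one condition on $M$. So it suffices to show that $M\cap\g_X=0$.

Write $\lambda_j=P_j(x)+\alpha_jz$ with $\alpha_j\in\CC$ and $\deg P_j\le c$. Tangency to $X$ means that
\[
P_0+\alpha_0h=\sum_{j=1}^k(P_j+\alpha_jh)\bigl(Dx_j^{D-1}+Ex_j^{E-1}\bigr).
\]
The terms of degree $2D-1$ give $\alpha_1=\cdots=\alpha_k=0$. The remaining terms fall into the three ranges of degrees $[0,c]$, $[c+1,2c+1]$ and $[2c+2,\infty)$. Comparing them, we get
\[
P_0=0,\qquad\sum_{j=1}^k x_j^{E-1}(EP_j-\alpha_0x_j)=0,\qquad\sum_{j=1}^k x_j^{D-1}(DP_j-\alpha_0x_j)=0.
\]
Different summands of the last sum have no monomial in common, since their degrees are less than $2D-2$. So $P_j=\alpha_0x_j/D$ for $j\ge1$. The middle equation then gives $\alpha_0=0$, and the vector field is zero.
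\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove Theorem~\ref{thm:points}.

\section{An algorithm with the optimal number of points}\label{sec:alg}

Let $X=\overline{\im\phi}$, let $k=\dim X$, and put $s=\sigma(n,k)$. We now allow $k=0$ and $k=n$, where $s(X)\le s$ is trivial.

Write $f_i=a_i/b_i$ with $a_i,b_i\in\ZZ[x]$. In the standard encoding this is done by clearing the denominators of the coefficients. In the circuit encoding it is done by keeping a numerator and a denominator at every gate. With $J_\phi$ the Jacobian matrix of $\phi$, put
\[
b=b_1\cdots b_n,\qquad\Phi=b\,\phi,\qquad\Psi=b^2J_\phi.
\]
Using repeated squaring and the product rule, we construct division-free circuits over $\ZZ$ for $b$ and for the entries of $\Phi$ and $\Psi$ in polynomial time.

For general $p$ we have $\im\Psi(p)=T_{\phi(p)}X$, by generic smoothness. So \eqref{eq:criterion} gives
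\begin{equation}\label{eq:minors}
\g_X=\{A\mid\text{all minors of size $k+1$ of }(\Psi\mid A\Phi)\text{ vanish identically}\}.
\end{equation}
Take $s$ copies $x^{(1)},\ldots,x^{(s)}$ of the variables, and let $\cM$ be the matrix of the linear map
\[
\gl_n\oplus(\CC^m)^s\to(\CC^n)^s,\qquad(A,u_1,\ldots,u_s)\mapsto\bigl(A\Phi(x^{(i)})-\Psi(x^{(i)})u_i\bigr)_{i=1}^s.
\]
Choose a nonzero minor of largest possible size in $\cM$ and in each $\Psi(x^{(i)})$. Let $\Delta$ be the product of these minors and of the polynomials $b(x^{(i)})$. It is a nonzero polynomial over $\ZZ$.

\begin{lm}\label{lm:Delta}
If $p=(p_1,\ldots,p_s)$ satisfies $\Delta(p)\ne0$, then $\g_X$ equals
\[
L_p=\{A\in\gl_n\mid A\Phi(p_i)\in\im\Psi(p_i)\text{ for }i=1,\ldots,s\}.
\]
\end{lm}

\begin{proof}
Each $\Psi(p_i)$ has rank $k$, so $\g_X\subseteq L_p$ by \eqref{eq:minors}. The kernel of $\cM(p)$ has dimension $\dim L_p+s(m-k)$. The rank of $\cM$ is constant on $\{\Delta\ne0\}$, and hence so is $\dim L_p$. For general $p$, the points $\phi(p_i)$ are general in $X$, and $L_p=\g_X$ by Theorem~\ref{thm:points}.
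\end{proof}

Write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a polynomial. This norm is submultiplicative. A division-free circuit over $\ZZ$ of bit length $\lambda$ computes a polynomial of degree at most $2^\lambda$ and norm at most $2^{2^\lambda}$. A determinant of size $\nu$ with such entries has degree at most $\nu2^\lambda$ and norm at most $\nu!\,2^{\nu2^\lambda}$. Since $s\le n(n+1)$, we can therefore compute, without knowing $k$ or $\Delta$, an integer $\kappa=\tau^{O(1)}$ with
\begin{equation}\label{eq:kappa}
\deg\Delta<2^\kappa\qquad\text{and}\qquad\|\Delta\|<2^{2^\kappa}.
\end{equation}
We avoid the zeros of $\Delta$ by Kronecker substitution and repeated squaring. This is a standard device; see for instance \cite[Section~2]{ABKM09}.

\begin{algorithm}[ht]
\caption{The symmetry Lie algebra from $\sigma(n,k)$ points.}\label{alg}
\begin{algorithmic}[1]
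\Require $\phi\in\QQ(x_1,\ldots,x_m)^n$
\Ensure the reduced echelon basis of $\g_{X,\QQ}$
\State construct circuits for $\Phi$ and $\Psi$, and an integer $\kappa$ as in \eqref{eq:kappa}
\State $w_0\gets2$, and $w_j\gets w_{j-1}^{2^\kappa}$ for $j=1,\ldots,mn(n+1)$ \Comment{$\kappa$ squarings each}
\State write $p_i$ for the point $(w_{(i-1)m+1},\ldots,w_{im})$
\State $k\gets\rk\Psi(p_1)$
\For{$i=1,\ldots,\sigma(n,k)$}
\State $\mathcal E_i\gets$ a basis of the left kernel of $\Psi(p_i)$
\EndFor
\State \Return the reduced echelon basis of $\{A\mid e^TA\Phi(p_i)=0\text{ for all }i\text{ and }e\in\mathcal E_i\}$
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:correct}
Algorithm~\ref{alg} is correct, and it uses $\tau^{O(1)}$ arithmetic operations and zero tests.
\end{prop}

\begin{proof}
Substitute $w^{2^{(j-1)\kappa}}$ for the $j$-th variable of $\Delta$. By the degree bound in \eqref{eq:kappa}, distinct monomials remain distinct. So we obtain a polynomial in $\ZZ[w]$ with the same nonzero coefficients as $\Delta$. A nonzero integer root of this polynomial divides its lowest nonzero coefficient. By the norm bound, $w_1=2^{2^\kappa}$ is not a root. Thus $\Delta(p_1,\ldots,p_s)\ne0$. In particular, $\rk\Psi(p_1)=\dim X$, and Lemma~\ref{lm:Delta} shows that the output is correct. The algorithm consists of polynomially many squarings and circuit evaluations, and of Gaussian elimination on matrices of polynomial size.
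\end{proof}

\begin{prop}\label{prop:bits}
Algorithm~\ref{alg} has a Monte Carlo implementation as in Theorem~\ref{thm:main}(2).
\end{prop}

\begin{proof}
We store each intermediate rational number as a pair of gates, a numerator and a denominator, in one growing division-free circuit over $\ZZ$. An arithmetic operation adds a bounded number of gates. For the zero tests we follow Sch\"onhage \cite{Sch79}. A nonzero integer computed by a circuit of bit length $\lambda$ has at most $2^\lambda$ prime factors. So evaluation modulo a random prime with $O(\lambda+\log(1/\eta))$ bits tests it for zero, with error probability at most $\eta$. We take $\eta$ to be $\epsilon/2$ divided by a bound on the number of tests. This produces circuits for the entries of the basis in polynomial time, with error probability at most $\epsilon/2$.

Now let $\phi$ be in the standard encoding, with binary exponents. Then the $a_i$ and $b_i$ have degree and norm at most $2^{\tau^{O(1)}}$. The same holds for their derivatives, and so for the entries of $\Phi$ and $\Psi$. Expand the minors in \eqref{eq:minors} and take the coefficients of the monomials in $x$. This shows that $\g_X$ is defined by linear equations with integer coefficients of bit length $\tau^{O(1)}$. At most $n^2$ of these equations suffice. By Cramer's rule, the entries of the reduced echelon basis have numerators and denominators of absolute value less than $2^h$, for an explicit $h=\tau^{O(1)}$.

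Choose a further random prime larger than $2^{2h+1}$, with polynomially many bits, so that with probability at least $1-\epsilon/2$ it divides none of the stored denominators. Evaluate the output circuits modulo this prime. Rational number reconstruction \cite[Section~5.10]{GG13} then recovers all entries in binary in polynomial time.
\end{proof}

Theorem~\ref{thm:main} follows from these two propositions.

\begin{re}\label{re:output}
In the circuit encoding, no algorithm can write a basis in binary in polynomial time. Let $\phi(x)=(x,Nx)$ with $N=2^{2^j}$, which has a circuit with $O(j)$ gates. Then $\g_X$ is the hyperplane $Na_{11}+N^2a_{12}-a_{21}-Na_{22}=0$ in $\gl_2$. Up to sign, $N$ is a ratio of two maximal minors of any basis of this hyperplane. So every rational basis has bit length $\Omega(2^j)$.
\end{re}

\begin{re}
In practice one would keep the small random points of \cite{BDGMM26}. By Lemma~\ref{lm:Delta} and the Schwartz--Zippel lemma, $\sigma(n,k)$ random points of $\{1,\ldots,N\}^m$ succeed with probability at least $1-(\deg\Delta)/N$. If $X$ spans $\CC^n$, the first $n$ points also reduce the number of unknowns to $nk$, as in Lemma~\ref{lm:span}. For a curve with $n\ge4$, this leaves $2(n-1)$ equations in $n$ unknowns, in place of $n^2(n-1)$ equations in $n^2$ unknowns.
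\end{re}

\section{Derandomization}\label{sec:derand}

We prove Theorem~\ref{thm:derand} by giving reductions in both directions.

\begin{prop}\label{prop:oracle}
In both settings of Theorem~\ref{thm:derand}, a basis of $\g_{X,\QQ}$ can be computed in deterministic polynomial time with an oracle for $\Pi$.
\end{prop}

\begin{proof}
In the circuit encoding, the only random steps in Proposition~\ref{prop:bits} are the zero tests, and these are instances of PIT.

With unary exponents, $b$ and the entries of $\Psi$ and $\cM$ have formulas of polynomial size. We allow affine-linear forms at the leaves of a formula. Higman's linearization identity
\[
\det\begin{pmatrix}f+gh&u\\v&N\end{pmatrix}=\det\begin{pmatrix}f&u&g\\v&N&0\\-h&0&1\end{pmatrix}
\]
removes one multiplication gate at the cost of one row and one column. Applying it repeatedly, we can use the SDIT oracle to decide whether a matrix of formulas has determinant zero.

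A nonzero minor that cannot be enlarged by one row and one column to a nonzero minor has size equal to the rank. So polynomially many oracle calls find $k$ and minors defining $\Delta$. Now $\Delta$ is the determinant of a block diagonal matrix of formulas, and we know a bound $D=\tau^{O(1)}$ on its degree. We fix its variables one at a time. Each time, we use the oracle to pick a value in $\{0,\ldots,D\}$ that keeps $\Delta$ nonzero. At the resulting point $p$, the linear system for $L_p$ has polynomial bit length. By Lemma~\ref{lm:Delta}, solving it gives $\g_X$.
\end{proof}

For the converse we use two maps. The first is the usual way to express a symbolic rank as the dimension of an image. The second reverses the effect of a vanishing determinant on the symmetries.

\begin{prop}\label{prop:hard}
Let $N(x)$ be an $e\times e$ matrix of polynomials in $a\ge1$ variables. Put $\nu=a+e$ and $n=4\nu+1$. Let $X_1\subseteq\CC^\nu$ and $X_2\subseteq\CC^n$ be the image closures of
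\[
\phi_1(x,y)=(x,\,N(x)y),\qquad\phi_2(x,y,z)=(x,\,N(x)y,\,z,\,y^Ty+z^Tz),
\]
where $y\in\CC^e$ and $z\in\CC^{3\nu}$. Then
\[
\det N\ne0\iff\dim\g_{X_1}\ge\nu^2,\qquad\quad\det N=0\iff\dim\g_{X_2}\ge n(n-\nu).
\]
\end{prop}

\begin{proof}
We have $X_1=\CC^\nu$ if and only if $\det N\ne0$. Since $X_1\ne\{0\}$, this is also equivalent to $\g_{X_1}=\gl_\nu$.

Suppose that $\det N=0$. Given $x$, choose $v\ne0$ in the kernel of $N(x)$, and take any $y$ with $y^Tv\ne0$. Along the line $y+\CC v$, the vector $N(x)y$ is constant, while $y^Ty$ takes every value. Hence $X_2=X_1\times\CC^{n-\nu}$. So $\g_{X_2}$ contains $\Hom(\CC^n,\CC^{n-\nu})$, which has dimension $n(n-\nu)$.

Suppose that $\det N\ne0$. In coordinates $(x,u,z,w)$, the variety $X_2$ is the closure of a graph $w=h(x,u)+z^Tz$, for a rational function $h$. For a symmetric matrix $C$ of size $3\nu$, the map $(x,u,z,w)\mapsto(0,0,Cz,0)$ is tangent to $X_2$ only if $z^TCz$ vanishes identically, that is, only if $C=0$. So $\g_{X_2}$ has codimension at least $3\nu(3\nu+1)/2$ in $\gl_n$, and this exceeds $\nu(4\nu+1)=n\nu$.
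\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derand}]
For SDIT, let $N$ be the given matrix; then $\phi_1$ and $\phi_2$ are polynomial maps of degree at most two. For PIT, let $N$ be the $1\times1$ matrix whose entry is computed by the given circuit. In both settings, Proposition~\ref{prop:hard} gives polynomial-time many-one reductions to DIM from $\Pi$ and from its complement. A basis of $\g_{X,\QQ}$ decides DIM, so Proposition~\ref{prop:oracle} completes the proof of (1).

If DIM lies in RP or in coRP, then one of the two reductions gives $\Pi\in\mathrm{RP}$. As $\Pi\in\mathrm{coRP}$, it follows that $\Pi\in\mathrm{ZPP}$. If $\Pi\in\mathrm{ZPP}$, then Proposition~\ref{prop:oracle} gives a Las Vegas algorithm for a basis. Such an algorithm puts DIM in $\mathrm{ZPP}=\mathrm{RP}\cap\mathrm{coRP}$. This proves (2).
\end{proof}

\end{document}
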